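\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \proof {\noindent{\bf Proof}\quad}
\def \qed {\hfill$\square$\par\vspace{0.3cm}}
\def \eps {\varepsilon}
\def \odd {{\rm odd}}
\def \pn {{\rm pn}}

\title{\bf Optimal path decompositions\\ of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each $\eps>0$, a sufficiently large graph with $n$ vertices and minimum degree at least $(\frac12+\eps)n$ can be decomposed into $t$ or fewer paths if and only if it has at most $t(n-1)$ edges, at most $2t$ vertices of odd degree, and maximum degree at most $2t$. Thus these graphs satisfy Gallai's conjecture, and they have Hamilton path decompositions whenever the obvious necessary conditions hold. We also prove Gallai's conjecture for large robust expanders of linear minimum degree.
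\end{abstract}

Walecki decomposed the complete graphs of odd order into Hamilton cycles, and those of even order into Hamilton paths (see \cite{Luc}). His result on cycles has been extended to regular complete multipartite graphs of even degree \cite{LasAue}, and to all large regular graphs of order $n$ whose degree is even and at least $\frac n2$ \cite{CKLOT}. Less is known for paths, where the graphs concerned are usually not regular. Bryant, Hang and Herke \cite{BHH} showed that a complete multipartite graph with $n$ vertices and $t(n-1)$ edges has a Hamilton path decomposition exactly when its maximum degree is at most $2t$. We show that for large graphs the multipartite structure can be replaced by a condition on the minimum degree. More generally, we find the least number of paths needed to decompose any graph satisfying this condition.

Let $G$ have $n$ vertices, $e(G)$ edges, maximum degree $\Delta(G)$, and $\odd(G)$ vertices of odd degree. The {\em path number} $\pn(G)$ is the least number of paths in a decomposition of $G$. A path has two ends, at most two edges at any vertex, and at most $n-1$ edges in all. Hence $\pn(G)$ is at least
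\[
t^*(G)=\max\left\{\frac{\odd(G)}2,\ \left\lceil\frac{\Delta(G)}2\right\rceil,\ \left\lceil\frac{e(G)}{n-1}\right\rceil\right\}.
\]
Our main result is that $\pn(G)=t^*(G)$ for every large graph of minimum degree at least $(\frac12+\eps)n$ (see Theorem \ref{main}). Since $t^*(G)\leq\lceil\frac n2\rceil$, these graphs satisfy Gallai's conjecture that every connected graph has path number at most $\lceil\frac n2\rceil$. We also determine their linear arboricity (see Theorem \ref{arboricity}).

The constant $\frac12$ cannot be lowered. If $q$ is odd and $G$ consists of two disjoint copies of $K_q$ joined by one edge, then $G$ has minimum degree $\frac n2-1$ and $t^*(G)=\frac{q+1}2$, but $\pn(G)\geq q$. Our result contains the theorem of \cite{BHH} for large graphs with at least three parts. Indeed, if such a graph has $t(n-1)$ edges and maximum degree at most $2t$, then $\sum_v(2t-\deg(v))=2t\leq n$, which forces every part to have fewer than $\frac25n$ vertices. Unlike that theorem, ours says nothing about small graphs.

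Graphs are finite and simple, and $\delta(G)$ denotes minimum degree. A {\em digraph} has no loops and at most one arc in each direction between two vertices. For vertex sets $S$ and $T$, which may intersect, $e_G(S,T)$ is the number of pairs $(u,v)\in S\times T$ such that $uv$ is an edge (or an arc) of $G$. A {\em linear forest} is a graph whose components are paths, and a component is {\em non-trivial} if it has an edge. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Asymptotic notation refers to $n\to\infty$ with all other constants fixed, and {\em with high probability} means with probability $1-o(1/n)$. All our concentration estimates follow from the bounded differences inequality \cite{McD}.

We call a graph $G$ on $n$ vertices {\em $\mu$-expanding} if
\[
e_G(S,T)\geq\mu n\min\{|S|,|T|\}\qquad\text{whenever }|S|+|T|\geq(1-\mu)n.
\]
Such a graph has $\delta(G)\geq\mu n$. If $\delta(G)\geq(\frac12+\eps)n$, then $G$ is $\frac\eps2$-expanding, because every vertex has at least $\frac\eps2n$ neighbours in the larger of $S$ and $T$.

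A digraph on $m$ vertices is a {\em robust $(\nu,\tau)$-outexpander} if for each vertex set $S$ with $\tau m\leq|S|\leq(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbours in $S$. Robust expanders are the undirected analogue. A robust $(\nu,\tau)$-expander $G$ with $\nu\leq\tau$ and $\delta(G)\geq3\tau n$ is $\frac{\nu^2}2$-expanding. To see this, take $|S|\leq|T|$, and use the expansion of $S$ if $\tau n\leq|S|\leq(1-\tau)n$ and the minimum degree otherwise.

In outline, the proof runs as follows. We prescribe the ends of the paths, which determines the number $s(v)$ of paths that must miss each vertex $v$. We set aside a small set $W$ of vertices and a few Hamilton paths, some of whose edges form a pool for later use (see Lemma \ref{prelim}). The rest of the graph is oriented, given $s(v)$ loops at each vertex $v$, and split into factors with few cycles (see Lemma \ref{factors}). Each factor is turned into a path by breaking up a small random part of it and rejoining the pieces with edges from the pool (see Lemma \ref{mainpaths}). The edges at $W$ are never disturbed.

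Some vertices are now visited slightly too often, and a few spare paths correct this exactly. After a vertex is added, what remains is a regular digraph, which has a Hamilton decomposition by a theorem of K\"uhn and Osthus. The set $W$ is needed because the ends may be concentrated on a few vertices. Joining a new vertex directly to these ends would create multiple edges, to which that theorem does not apply.

We now turn to earlier work. Lov\'asz \cite{Lov} proved that every graph can be decomposed into at most $\frac n2$ paths and cycles. Gallai's conjecture remains open in general; see \cite{LinYan,ZhaLiuHon} for recent progress on sparse graphs. The results closest to ours are the following two. Glock, K\"uhn and Osthus \cite{GKO} proved that
\begin{equation}\label{gko}
\pn(G)\leq\max\left\{\frac{\odd(G)}2,\ \left\lceil\frac{\Delta(G)+1}2\right\rceil\right\}
\end{equation}
for dense quasirandom graphs that are nearly regular. Gir\~ao, Granet, K\"uhn and Osthus \cite{GGKO} proved that $\pn(G)\leq\frac n2+o(n)$ for graphs of linear minimum degree, and determined $\pn(G)$ to within $o(n)$ under a weak expansion condition. We prove (\ref{gko}) for all large $\mu$-expanding graphs, however irregular. For robust expanders of linear minimum degree, Gao and Shan \cite{GaoSha} proved the corresponding bound $\lceil\frac{\Delta(G)+1}2\rceil$ on the linear arboricity.

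Several of our ingredients are borrowed. An extra vertex is used to turn paths into cycles in \cite{BHH,GKO}, and the plan of reducing to a regular robust expander is that of \cite{GKO,GaoSha}. Factors with few cycles are obtained from permanent estimates in \cite{FriKri,FKS}, and robust expanders are oriented at random in \cite{KO2}.

We will use the following two results. Part (a) of the first is due to K\"uhn, Osthus and Treglown, and part (b) to K\"uhn and Osthus. The second is the weak regularity lemma of Frieze and Kannan.

\begin{lemma}\label{ko}{\rm(\cite{KOT,KO1})}
For each $\alpha>0$ there is a $\tau>0$ such that the following hold whenever $0<\nu\leq\tau$ and $m$ is sufficiently large. If $D$ is a robust $(\nu,\tau)$-outexpander on $m$ vertices with all in-degrees and out-degrees at least $\alpha m$, then
\begin{itemize}
\item[$(a)$] $D$ has a directed Hamilton cycle; and
\item[$(b)$] if $D$ is regular, it can be decomposed into directed Hamilton cycles.
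\end{itemize}
\end{lemma}

\begin{lemma}\label{fk}{\rm(\cite{FriKan})}
For each $\xi>0$ there is a $k_0$ such that every graph $G$ on $n$ vertices has a vertex partition $V_1,\ldots,V_k$ with $k\leq k_0$ and
\[
\Bigl|e_G(S,T)-\sum_{i,j}d_{ij}|S\cap V_i||T\cap V_j|\Bigr|\leq\xi n^2
\]
for all vertex sets $S$ and $T$, where $d_{ij}=e_G(V_i,V_j)/(|V_i||V_j|)$.
\end{lemma}

A {\em factor} of a directed multigraph is a spanning subgraph in which every in-degree and out-degree is $1$. Logarithms are natural.

\begin{lemma}\label{fewcycles}
Let $D$ be a regular directed multigraph, loops allowed, with at most $n$ vertices, where $n\geq2$. Suppose that some arcs are called {\em real}, and that no two real arcs have both the same head and the same tail. Then $D$ can be decomposed into factors, all but at most $\sqrt n$ of which contain at most $4n/\log n$ cycles consisting of real arcs.
\end{lemma}

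\proof
Let $D$ have $N$ vertices and degree $d\geq1$. The permanent of an $N\times N$ doubly stochastic matrix is at least $N!/N^N$ \cite{Ego,Fal}, so $D$ has at least $(d/e)^N$ factors. Let $j=\lceil4n/\log n\rceil$. A factor with at least $j$ real cycles is determined by choosing one vertex from each of $j$ such cycles and listing the arcs leaving all other vertices, since each missing arc is the real arc closing its cycle. So there are at most $2^Nd^{N-j}$ such factors. If $d>\sqrt n$, then $d^j>e^{2n}>(2e)^N$, and some factor has fewer than $j$ real cycles. Remove factors one at a time, choosing one of this kind whenever $d>\sqrt n$.
\qed

Until the end of the proof of Theorem \ref{ends}, we fix constants
\[
1/n\ll\xi\ll p\ll\kappa\ll\beta\ll\gamma\ll\lambda\ll\mu\leq1,
\]
a $\mu$-expanding graph $G$ with a vertex set $V$ of size $n$, and a partition $V_1,\ldots,V_k$ given by Lemma \ref{fk}. A set $Y\subseteq V$ is {\em representative} if every vertex of $G$ has at least $\frac\mu2|Y|$ neighbours in $Y$ and, for some $q\in[p,1]$,
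\[
\sum_j\bigl||Y\cap V_j|-q|V_j|\bigr|\leq4\lambda qn.
\]
In particular, any set that omits at most $4\lambda n$ vertices is representative. A graph $H$ with $m\geq\frac12pn$ vertices is {\em good} if $\delta(H)\geq\beta m$ and
\[
e_H(S,T)\geq\beta^2m\min\{|S|,|T|\}-10\kappa m^2\qquad\text{whenever }|S|+|T|\geq(1-\tfrac\mu4)m.
\]
The next lemma provides good graphs, and Lemma \ref{good} describes their use.

\begin{lemma}\label{rep}
Let $Y$ be representative and let $m=|Y|$.
\begin{itemize}
\item[$(a)$] If $S,T\subseteq Y$ and $|S|+|T|\geq(1-\frac\mu4)m$, then $e_G(S,T)\geq\frac{\mu^2}{20}m\min\{|S|,|T|\}$.
\item[$(b)$] Deleting from $G[Y]$ the edges of a subgraph of maximum degree at most $\frac{\mu^2}{40}m$ leaves a good graph.
\end{itemize}
\end{lemma}

\proof
Note that $|m-qn|\leq4\lambda qn$. For (a), assume $|S|\leq|T|$. If $|S|\leq\frac\mu8m$, then $|Y\setminus T|\leq\frac{3\mu}8m$, so each vertex of $S$ has at least $\frac\mu8m$ neighbours in $T$.

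Otherwise choose $S^*\subseteq V$ with $|S^*\cap V_j|=\min\{|V_j|,\lfloor|S\cap V_j|/q\rfloor\}$ for each $j$, and define $T^*$ in the same way. Then $|S^*|\geq|S|/q-4\lambda n-k$, and likewise for $T^*$. Hence $|S^*|+|T^*|\geq(1-\mu)n$ and both sets have size at least $\frac\mu{10}n$, so $e_G(S^*,T^*)\geq\frac{\mu^2}{10}n^2$. Two applications of Lemma \ref{fk} give
\[
e_G(S,T)\geq q^2e_G(S^*,T^*)-2\xi n^2\geq\tfrac{\mu^2}{20}m^2.
\]
Part (b) follows, since the deletion lowers $e_G(S,T)$ by at most $\frac{\mu^2}{40}m\min\{|S|,|T|\}$.
\qed

\begin{lemma}\label{good}
Let $H$ be a good graph with $m$ vertices.
\begin{itemize}
\item[$(a)$] Let $L$ be a linear forest, whose edges need not belong to $H$. Suppose that $V(H)$ is the set of vertices of degree at most $1$ in $L$, and that $L$ has at most $\frac\mu{10}m$ non-trivial components. Then $L$ can be extended by edges of $H$ to a cycle with vertex set $V(L)$.
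\item[$(b)$] Suppose that vertices $y_1,\ldots,y_r$ have degree $2r-2$ in $H$, and that all others have degree $2r$. Then $H$ can be decomposed into $r$ Hamilton paths, directed so that each $y_i$ is the first vertex of one path and the last vertex of another.
\end{itemize}
\end{lemma}

\proof
Take $\tau$ from Lemma \ref{ko} with $\alpha=\frac\beta4$, and let $\nu=\beta^2\tau/10$. Since $\kappa\ll\beta$,
\begin{equation}\label{large}
e_H(S,T)\geq\tfrac14\beta^2\tau m^2\quad\text{if }|S|,|T|\geq\tfrac\tau3m\text{ and }|S|+|T|\geq(1-\tfrac\mu4)m.
\end{equation}
A digraph $D$ on $m'$ vertices is a robust $(\nu,\tau)$-outexpander provided that
\begin{equation}\label{criterion}
e_D(S,T)\geq\nu m'^2\quad\text{if }|S|,|T|\geq\tfrac\tau2m'\text{ and }|S|+|T|\geq(1-\nu)m'.
\end{equation}
Indeed, if a set $S$ failed to expand, then (\ref{criterion}) would fail for the set $T$ of vertices with fewer than $\nu m'$ in-neighbours in $S$.

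For (a), direct each component of $L$ independently at random. Let $D$ be the digraph whose vertices are these components, with an arc from $P$ to $P'\neq P$ if the last vertex of $P$ is adjacent in $H$ to the first vertex of $P'$. Each vertex of $H$ is a first vertex with probability at least $\frac12$, and likewise a last vertex. So we may assume that all in-degrees and out-degrees of $D$ are at least $\frac\beta4m$. The order of $D$ is at least $(1-\frac\mu{10})m$. Applying (\ref{large}) to the last vertices of the members of $S$ and the first vertices of the members of $T$ gives (\ref{criterion}), since at most $m$ of the pairs counted lie in a single component. A Hamilton cycle of $D$ yields the required cycle.

For (b), take a maximal family of edge-disjoint $4$-cycles in $H$, and orient each one cyclically, independently at random. The remaining graph has even degrees, so it has an orientation with equal in-degree and out-degree at each vertex. It has $O(m^{3/2})$ edges, as it contains no $4$-cycle. For given $S$ and $T$, the number of arcs from $S$ to $T$ is at least $\frac12e_H(S,T)-m^{5/3}$ with probability $1-\exp(-\Omega(m^{4/3}))$. Hence we may assume this for all $S$ and $T$.

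Add a vertex $\infty$ with arcs to and from each $y_i$. The resulting digraph is $r$-regular with $r\geq\frac\beta2m$, and it satisfies (\ref{criterion}) by (\ref{large}). Apply Lemma \ref{ko}(b) and delete $\infty$ from each cycle.
\qed

We now prescribe the ends of the paths. For a positive integer $t\leq n$, a function $h$ from $V$ to the non-negative integers is {\em $(\mu,t)$-admissible} if $\sum_vh(v)=2t$ and, for each $v\in V$,
\begin{itemize}
\item[(i)] $h(v)\equiv\deg_G(v)\pmod2$;
\item[(ii)] $\deg_G(v)+h(v)\leq2t$; and
\item[(iii)] $h(v)\leq\min\{\deg_G(v),t\}-\mu n$.
\end{itemize}
Apart from the margin $\mu n$, these conditions are necessary for a decomposition into $t$ paths with $h(v)$ ends at each vertex $v$. Fix such a function $h$, and let
\[
s(v)=t-\tfrac12(\deg_G(v)+h(v)),\qquad X=\{v:h(v)>pn\},\qquad r=\lfloor\gamma n\rfloor,\qquad c=\lfloor\kappa n\rfloor.
\]
Each $s(v)$ is a non-negative integer, $|X|\leq2/p$, and $t\geq\mu n$ by (iii).

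Write a sequence $a_1,\ldots,a_t,b_1,\ldots,b_t$ in which each vertex $v$ occupies $h(v)$ consecutive places. We call $a_i$ and $b_i$ the {\em ends} of the index $i$. By (iii), $a_i\neq b_i$ for each $i$, and the sets $A=\{a_1,\ldots,a_r\}$ and $B=\{b_1,\ldots,b_r\}$ are disjoint.

Given a partition of $V$ into sets $W$ and $U$, a set $J_i$ of edges of $G$ between $W$ and $U$ is an {\em $i$-attachment} if it meets each vertex of $U$ at most once, and $J_i$ together with a new edge $a_ib_i$ forms a linear forest in which each vertex of $W$ has degree $0$ or $2$. Suppressing the vertices of $W$ in this forest gives a linear forest on $U$, whose edge set we denote by $M_i$. We regard the edges of $M_i$ as distinct from those of $G$. There are at most $|W|+1$ of them, and each component has at most three. A cycle consisting of $M_i$ and edges of $G[U]$ corresponds to a path in $G$ from $a_i$ to $b_i$ whose edges at $W$ are exactly those of $J_i$.

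\begin{lemma}\label{prelim}
There is a partition of $V$ into $W=W_1\cup W_2$ and $U=U_1\cup U_2$, with $X\subseteq W$ and $|W|\leq3\lambda n$, and a partition of the indices into {\em final} indices $1,\ldots,r$, some {\em fixed} indices, $c$ {\em spare} indices, and $t_1\geq t-20\lambda n$ {\em main} indices, with the following properties. There are edge-disjoint Hamilton paths $Q_i$ of $G$ from $a_i$ to $b_i$, one for each index $i$ that is not main, such that if $G_1$ is the graph of the remaining edges, then
\begin{itemize}
\item[$(1)$] for some distinct $y_1,\ldots,y_r\in U$, each final $Q_i$ traverses first $W_1$, then $U$ from $y_i$ to $y_{i+1}$, and then $W_2$, where $y_{r+1}=y_1$;
\item[$(2)$] the final paths contain a graph $R$ on $U$ with $e_R(S,T)\geq\beta e_G(S,T)-o(n^2)$ for all $S,T\subseteq U$;
\item[$(3)$] $G_1$ has no edge inside $W$, no spare or main index has an end in $W\setminus X$, and each vertex of $W\setminus X$ has equally many $G_1$-neighbours in $U_1$ and in $U_2$;
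\item[$(4)$] for each spare $i$, the edges of $Q_i$ at $W$ form an $i$-attachment $J_i$, and each vertex of $U$ meets at most $\frac c2$ of these attachments; and
\item[$(5)$] at least $\frac14t_1$ main indices have an end in $X$, or have both ends in $U_1$, or have both ends in $U_2$.
\end{itemize}
\end{lemma}

\proof
Put each vertex independently in $W_1$, $W_2$ or $U$ with probabilities $\lambda$, $\lambda$ and $1-2\lambda$. Then move $A\cup(X\setminus B)$ to $W_1$ and $B$ to $W_2$. At most $3\gamma n$ vertices move, so with high probability $W_1$ and $W_2$ are representative and $|W|\leq3\lambda n$. The sum of $h$ over the vertices first placed in $W$ has expectation at most $4\lambda n$, and its sum over $(A\cup B)\setminus X$ is at most $2r+3pn$. By Markov's inequality we may also assume that its sum over $W\setminus X$ is at most $9\lambda n$.

We choose at most $20\lambda n$ paths $Q_i$ in turn, each from edges not used before. Each step asks for a Hamilton path of $W_1$, $W_2$, $U$ or $V$ with given ends and containing some given edges. To find it, add a new edge joining the ends and apply Lemma \ref{good}(a). In $W_1$ and $W_2$ the new edge is the only given edge, and at most $2r$ edges have been used at any vertex. In the other cases the linear forest has at most $\frac\mu{15}n$ non-trivial components, its vertices of degree at most $1$ include all but $4\lambda n$ vertices of $V$, and at most $40\lambda n$ edges have been used at any vertex. So Lemma \ref{rep}(b) supplies the required good graph in every case.

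Choose distinct $y_1,\ldots,y_r\in U$. Form $R$ by keeping each edge of $G[U]$, other than the edges $y_iy_{i+1}$, independently with probability $\beta$. With high probability the inequality in (2) holds and $\Delta(R)\leq2\beta n$. By Vizing's theorem, $R$ is then the union of $r$ matchings $R_1,\ldots,R_r$, each with at most $\frac\mu{20}n$ edges. For $i=1,\ldots,r$, form $Q_i$ by joining up
\begin{itemize}
\item a Hamilton path of $W_1$ from $a_i$ to a neighbour of $y_i$;
\item a Hamilton path of $U$ from $y_i$ to $y_{i+1}$ containing the unused edges of $R_i$; and
\item a Hamilton path of $W_2$ from a neighbour of $y_{i+1}$ to $b_i$.
\end{itemize}
This gives (1) and (2).

Next split $G[W]$ into at most $|W|$ matchings. For each matching, take an unused index $i$ and choose $Q_i$ to contain all unused edges of the matching other than $a_ib_i$. If $a_ib_i$ belongs to the matching and is still unused, cover it by a path for a further unused index with a different pair of ends. Such an index exists, since by (iii) at least $\mu n$ indices do not have $a_i$ as an end. Then choose $Q_i$ for every unused index $i$ with an end in $W\setminus X$. These are the fixed indices, and there are at most $15\lambda n$ of them. Declare any $c$ further indices to be spare, and the rest to be main.

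Split $U$ uniformly at random into $U_1$ and $U_2$. By Markov's inequality, (5) holds with probability at least $\frac13$. With high probability, the numbers of unused edges from each $w\in W\setminus X$ to $U_1$ and to $U_2$ differ by at most $n^{2/3}$. Fix an outcome with both properties. These differences are even, because all $h(w)$ ends at $w$ have been used and $\deg_G(w)+h(w)$ is even.

For each spare $i$ in turn, form $J_i$ by choosing one unused edge at each vertex of $W\cap\{a_i,b_i\}$ and two at every other vertex of $W$. At $w\in W\setminus X$, choose both edges on the side to which $w$ has more unused edges, or one on each side if the numbers are equal. Choose the ends of these edges in $U$ to be distinct, different from $a_i$ and $b_i$, and not among the at most $6|W|$ vertices that already meet $\frac c3$ or more attachments. This is possible, as there are always at least $\frac\mu3n$ edges to choose from. Extend $J_i$ to $Q_i$. Since $c>n^{2/3}$, we obtain (3) and (4).
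\qed

Let $h_1(v)$ be the number of main indices with an end at $v$. Since each $Q_i$ is a Hamilton path,
\begin{equation}\label{count}
\deg_{G_1}(v)+h_1(v)+2s(v)=2t_1\qquad\text{for all }v\in V.
\end{equation}
In the next lemma, $N_i$ is the set of vertices of $U$ that the $i$th path will be allowed to miss.

\begin{lemma}\label{factors}
The edges of $G_1$ can be partitioned into $i$-attachments $J_i$ and sets $E_i$ of edges inside $U$, where $i$ ranges over the main indices, and sets $N_i\subseteq U$ can be chosen, so that
\begin{itemize}
\item[$(1)$] no edge of $E_i$ meets $N_i$, and each $v\in U$ lies in $N_i$ for exactly $s(v)$ indices $i$, and meets $M_i$ for at most $pn+|X|$ of these;
\item[$(2)$] for each $v\in U$, there are at most $2pn$ indices $i$ such that $v\notin N_i$ and $v$ meets fewer than two edges of $J_i\cup E_i$; and
\item[$(3)$] for all but $O(\sqrt n)$ indices $i$, there is a linear forest $L_i$ with vertex set $U$ and $M_i\subseteq E(L_i)\subseteq M_i\cup E_i$, such that each component has at most $\log n$ vertices and all but $o(n)$ components are isolated vertices in $N_i$.
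\end{itemize}
\end{lemma}

\proof
We first orient $G_1-X$. Direct the edges at $W\setminus X$ from $U_2$ to $W$ and from $W$ to $U_1$. By Lemma \ref{prelim}(3), this balances in-degree and out-degree at each vertex of $W\setminus X$. It creates an imbalance of at most $|W|$ at each vertex of $U$, and these imbalances sum to zero. For each $S\subseteq U$, Lemma \ref{rep}(a) gives
\[
e_{G_1}(S,U\setminus S)\geq\bigl(\tfrac{\mu^2}{20}|U|-40\lambda n\bigr)\min\{|S|,|U\setminus S|\}\geq|W|\min\{|S|,|U\setminus S|\}.
\]
By the max-flow min-cut theorem, we can cancel all the imbalances by directing some edges of $G_1[U]$. Direct the other edges so that in-degree and out-degree differ by at most $1$ everywhere. All these arcs are real.

Add $s(v)$ {\em marked} loops at each $v\notin X$. By (\ref{count}), no in-degree or out-degree exceeds $t_1$, and both equal $t_1$ on $W\setminus X$. At $v\in U$, their total shortfall is at most $h_1(v)+|X|\leq2pn$, and the sum of the shortfalls is $O(n)$. Add $O(n)$ {\em dummy} arcs (possibly loops) within $U$ to obtain a $t_1$-regular directed multigraph, and decompose it into factors using Lemma \ref{fewcycles}. All but $O(\sqrt n)$ of the factors have at most $4n/\log n$ real cycles and at most $\sqrt n$ dummy arcs.

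In each factor, the real arcs at $W\setminus X$ form vertex-disjoint paths of length $2$, each with one end in $U_2$ and the other in $U_1$. We assign a factor $F_i$ to each main index $i$ so that none of these paths in $F_i$ joins $a_i$ to $b_i$. The indices in Lemma \ref{prelim}(5) accept any factor. Each other index rules out at most $|W|<\frac14t_1$ factors, so these indices can be served first, greedily. Let $E_i$ be the set of edges corresponding to the real arcs of $F_i$ inside $U$, and let $N_i$ be the set of vertices of $U$ with a marked loop in $F_i$. Start $J_i$ with the edges corresponding to the real arcs of $F_i$ at $W\setminus X$.

Now consider the vertices $x\in X$ in turn. By (\ref{count}) and (iii),
\[
t_1-h_1(x)-s(x)=\tfrac12(\deg_{G_1}(x)-h_1(x))\geq0.
\]
So we can set aside $s(x)$ main indices of which $x$ is not an end. Give each other main index one slot if $x$ is one of its ends, and two slots otherwise. The number of slots is $\deg_{G_1}(x)\geq\frac\mu2n$.

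An edge $xy$ of $G_1$ may fill a slot of $i$ unless $y\in\{a_i,b_i\}$ or $y$ already meets $J_i$. Each slot excludes at most $2|W|+2$ edges, and each edge is excluded from at most $2(|W|+pn)$ slots. Both numbers are less than half the number of slots, so Hall's theorem matches the edges to the slots. Add each edge to the corresponding $J_i$. When all of $X$ has been treated, each $J_i$ is an $i$-attachment.

Call a vertex of $U$ {\em special} for $i$ if it is an end of $i$ or is joined to $X$ by $J_i$. Each vertex is special for at most $pn+|X|$ indices, and a vertex of $N_i$ meets $M_i$ only if it is special. This gives (1). Property (2) holds because at most $2pn$ factors have a dummy arc at $v$.

For (3), let $F_i$ have at most $4n/\log n$ real cycles and at most $\sqrt n$ dummy arcs. Deleting its marked loops with their vertices, and its dummy arcs, leaves $O(n/\log n)$ components. Remove from $E_i$ the $O(1)$ edges at special vertices and add $M_i$. The resulting multigraph on $U$ has maximum degree at most $2$, and has $O(n/\log n)$ components other than isolated vertices in $N_i$. Since $M_i$ is a forest whose components have at most three edges, deleting a further $O(n/\log n)$ edges of $E_i$ breaks all cycles and leaves components with at most $\log n$ vertices.
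\qed

Let $H_0$ be the graph on $U$ formed by the edges inside $U$ of the final and spare paths $Q_i$. This is the initial {\em pool}. It contains $R$, and $\delta(H_0)\geq2r-2$. The following observation is immediate from Lemma \ref{rep}(a) and Lemma \ref{prelim}(2).
\begin{itemize}
\item[$(*)$] If $H$ is a graph on $U$, $Y\subseteq U$ is representative, $\delta(H[Y])\geq\beta|Y|$, and at most $4\kappa|Y|^2$ edges of $R[Y]$ are missing from $H$, then $H[Y]$ is good.
\end{itemize}

\begin{lemma}\label{mainpaths}
There are edge-disjoint paths $P_i$ from $a_i$ to $b_i$, one for each main index $i$, such that $P_i$ consists of $J_i$ and edges of $H_0\cup G_1[U]$, and contains every vertex of $U\setminus N_i$. They can be chosen so that, if $H_1$ is the graph of unused edges of $H_0\cup G_1[U]$, then
\begin{itemize}
\item[$(1)$] each $v\in U$ lies in $V(P_i)\cap N_i$ for at most $3pn$ indices $i$; and
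\item[$(2)$] $\delta(H_1)\geq\gamma n$, and at most $3pn^2$ edges of $R$ are missing from $H_1$.
\end{itemize}
\end{lemma}

\proof
Call the $O(\sqrt n)$ indices not covered by Lemma \ref{factors}(3) {\em exceptional}. For exceptional $i$, let $L_i'$ have vertex set $U$ and edge set $M_i$. For any other main index $i$, select each component of $L_i$ independently with probability $p$, and let $Z_i$ be the set of vertices in the selected components. Obtain $L_i'$ from $L_i$ by deleting the edges of $E_i$ in the selected components, and deleting the unselected components that are isolated vertices in $N_i$. In both cases, let $Y_i$ be the set of vertices of degree at most $1$ in $L_i'$.

We treat the indices in turn, revealing the selections as we go. At the step for $i$, we extend $L_i'$ to a cycle on $V(L_i')$ using edges of the current pool $H$, and let $P_i$ be the corresponding path. We then remove these edges from the pool, and add to it the edges of $E_i$ not on $P_i$.

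With high probability, no vertex lies in more than $\frac32pn$ of the sets $Z_i$. Suppose that this bound has not yet been exceeded, that all steps before the one for $i$ have succeeded, and that each earlier non-exceptional step used at most $2pn$ pool edges. By Lemma \ref{factors}(1), the bound in (1) holds so far. At most $2pn^2+O(n^{3/2})\leq3pn^2$ edges have been taken from the pool. The step for $j$ lowers the pool degree of $v$ by at most $2$, and does so only if $v\in V(P_j)\cap N_j$ or $j$ is one of the indices in Lemma \ref{factors}(2). Hence
\[
\delta(H)\geq2r-2-10pn\geq\gamma n.
\]

If $i$ is exceptional, then $Y_i$ omits at most two vertices of $U$. So $H[Y_i]$ is good by $(*)$, and Lemma \ref{good}(a) completes the step.

Otherwise $Y_i$ and $Z_i$ differ in $o(n)$ vertices. As the components of $L_i$ have at most $\log n$ vertices, with high probability the following all hold.
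\begin{itemize}
\item $|Y_i\cap V_j|=p|U\cap V_j|+o(n)$ for each $j$.
\item Each vertex of $G$ has at least $p(\mu n-|W|)-o(n)$ neighbours in $Y_i$.
\item Each vertex of $U$ has at least $p\gamma n-o(n)$ $H$-neighbours in $Y_i$.
\item At most $3p^3n^2+o(n^2)$ edges of $R[Y_i]$ are missing from $H$.
\item At most $p|W|+o(n)$ edges of $M_i$ lie in selected components.
\end{itemize}
The first two statements show that $Y_i$ is representative, with $q=p$, and that $|Y_i|\leq2pn$. The next two show, by $(*)$, that $H[Y_i]$ is good. The last shows that $L_i'$ has at most $\frac\mu{10}|Y_i|$ non-trivial components. So Lemma \ref{good}(a) completes the step, using at most $2pn$ pool edges.

There are at most $n$ steps, so with positive probability all of them succeed. The estimates above then give (1) and (2).
\qed

\begin{theorem}\label{ends}
For each $\mu>0$ and all sufficiently large $n$, the following holds. If $G$ is a $\mu$-expanding graph on $n$ vertices, $t\leq n$, and $h$ is $(\mu,t)$-admissible, then $G$ can be decomposed into $t$ paths so that each vertex $v$ is an end of exactly $h(v)$ of them.
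\end{theorem}

\proof
We keep the paths $Q_i$ for fixed $i$ and the paths $P_i$ of Lemma \ref{mainpaths}. Each $v\in U$ is missed by exactly $s(v)-\rho(v)$ of these, where $0\leq\rho(v)\leq3pn$.

For each $v\in U$ in turn, choose $\rho(v)$ spare indices $i$ such that $v$ does not meet $M_i$ and $i$ has so far been chosen by fewer than $\kappa n$ vertices. The first condition excludes at most $\frac c2+pn$ indices and the second at most $3pn/\kappa$, so enough indices remain. Let $S_i$ be the set of vertices that choose $i$.

For each spare $i$ in turn, extend $M_i$ to a cycle on $U\setminus S_i$ using unused edges of $H_1$, and let $P_i$ be the corresponding path. Throughout these $c$ steps, the unused edges of $H_1$ form a graph of minimum degree at least $(\gamma-2\kappa)n$ that lacks at most $2\kappa n^2$ edges of $R$. Also $|S_i|\leq\kappa n+1$. So $(*)$ and Lemma \ref{good}(a) apply at each step. By $(*)$ again, the graph $H_2$ of edges of $H_1$ left at the end is good.

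We now have $t-r$ edge-disjoint paths, one with the prescribed ends for each index that is not final. The edges not on these paths are those of $H_2$, and the edges of the final paths $Q_i$ that meet $W$. Each $v\in U$ is missed by exactly $s(v)$ of our paths and is an end of exactly $h(v)$ of them. They therefore cover
\[
2(t-r-s(v))-h(v)=\deg_G(v)-2r
\]
edges at $v$. By Lemma \ref{prelim}(1), $y_1,\ldots,y_r$ have degree $2r-2$ in $H_2$, and all other vertices of $U$ have degree $2r$.

Decompose $H_2$ using Lemma \ref{good}(b). To the Hamilton path from $y_i$ to $y_j$, attach the part of $Q_i$ from $a_i$ to $y_i$ and the part of $Q_{j-1}$ from $y_j$ to $b_{j-1}$, reading subscripts modulo $r$. Apart from $y_i$ and $y_j$, these two parts lie in $W_1$ and $W_2$ respectively, so the result is a path. Each of the $2r$ parts is used exactly once. These $r$ paths complete the decomposition.
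\qed

\begin{theorem}\label{main}
For all $\mu,\eps>0$ and all sufficiently large $n$, the following hold for every graph $G$ on $n$ vertices.
\begin{itemize}
\item[$(a)$] If $G$ is $\mu$-expanding, then $(\ref{gko})$ holds, and so $\pn(G)\leq\lceil\frac n2\rceil$.
\item[$(b)$] If $\delta(G)\geq(\frac12+\eps)n$, or more generally if $G$ is $\mu$-expanding and $\delta(G)\geq\frac12\Delta(G)+\mu n$, then $\pn(G)=t^*(G)$.
\item[$(c)$] A graph as in $(b)$ can be decomposed into Hamilton paths if and only if $t=e(G)/(n-1)$ is an integer and $\Delta(G)\leq2t$.
\end{itemize}
\end{theorem}

\proof
Let $G$ be $\mu$-expanding. Suppose first that $t\leq\lceil\frac n2\rceil$ and $2t\geq\max\{\odd(G),\Delta(G)+1\}$. Put $h=1$ on the vertices of odd degree, $h=2$ on $t-\frac12\odd(G)$ vertices of even degree, and $h=0$ elsewhere. There are enough vertices of even degree because $t\leq\lceil\frac n2\rceil$. Then $h$ is $(\frac\mu3,t)$-admissible, so $\pn(G)\leq t$ by Theorem \ref{ends}. This proves (a).

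For (b), the first hypothesis implies the second with $\mu=\frac\eps2$. Let $t=t^*(G)$. If $2t>\Delta(G)$, the preceding paragraph applies. Otherwise $2t=\Delta(G)$. Since $\odd(G)\leq2t$ and
\[
\sum_v(2t-\deg_G(v))=2tn-2e(G)\geq2t,
\]
there is a non-negative function $h$ with sum $2t$ satisfying (i) and (ii). It also satisfies (iii), because $\delta(G)\geq t+\mu n$ and $h(v)\leq2t-\delta(G)\leq t-\mu n$. Theorem \ref{ends} now gives $\pn(G)\leq t$.

The conditions in (c) are clearly necessary. If they hold, then the non-negative integers $2t-\deg_G(v)$ sum to $2t$, so $\odd(G)\leq2t$ and $t^*(G)=t$. By (b), the $t(n-1)$ edges of $G$ can be decomposed into $t$ paths, and each of these must be a Hamilton path.
\qed

The {\em linear arboricity} of a graph is the least number of linear forests in a decomposition of it. For graphs of large minimum degree, the upper bound of \cite{GaoSha} can now be replaced by the exact value.

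\begin{theorem}\label{arboricity}
For each $\eps>0$ and all sufficiently large $n$, every graph $G$ on $n$ vertices with $\delta(G)\geq(\frac12+\eps)n$ has linear arboricity
\[
t=\max\left\{\left\lceil\frac{\Delta(G)}2\right\rceil,\ \left\lceil\frac{e(G)}{n-1}\right\rceil\right\}.
\]
\end{theorem}

\proof
At least $t$ linear forests are needed. If $\odd(G)\leq2t$, then Theorem \ref{main}(b) applies, so assume otherwise and let $\mu=\frac\eps2$.

Pair up $\min\{\odd(G)-2t+2,\ 2\lfloor\frac\mu{10}n\rfloor\}$ vertices of odd degree by new edges. Use Lemmas \ref{rep}(b) and \ref{good}(a) to extend these edges to a Hamilton cycle. The edges of $G$ on this cycle form a spanning linear forest in which the paired vertices have degree $1$ and all others have degree $2$. Remove this forest and decrease $t$ by $1$. The maximum degree is still at most $2t$, and there are still at least $2t$ vertices of odd degree.

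After $O(1)$ such steps we reach a graph $G'$ and a value $t'$ with $\odd(G')=2t'$, $\Delta(G')\leq2t'$ and $\delta(G')\geq(\frac12+\frac\eps2)n$. Then $2e(G')\leq2t'n-\odd(G')=2t'(n-1)$, so $t^*(G')=t'$. Applying Theorem \ref{main}(b) to $G'$ completes the decomposition.
\qed

\end{document}
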